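# A short proof of the Cappelletti Montano–Di Terlizzi theorem on contact metric $(\kappa,\mu)$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti Montano and Di Terlizzi attached to a non-Sasakian contact metric $(\kappa,\mu)$-space a canonical paracontact structure, a sequence of contact and paracontact structures satisfying nullity conditions, and, when the Boeckx invariant satisfies $|I|>1$, a Sasakian structure. We derive all of these from one short computation. The tensors $\varphi,h,\varphi h$ span a Lorentzian $3$-space on which the Lie derivative along the Reeb field is the commutator with a fixed element, and every unit vector of this space satisfies a nullity condition. The proof starts from the definitions and assumes no result on $(\kappa,\mu)$-spaces, Legendre foliations or paracontact connections.

## 1. Introduction

### Notation

Let $(M^{2m+1},\eta)$ be a contact manifold with Reeb field $\xi$. Put $H=\ker\eta$ and $\omega=d\eta$. The letters $X,Y,Z$ denote sections of $H$, and $u,v,w$ denote arbitrary vector fields. As in [CD], $d$ is normalized so that $2\omega(X,Y)=-\eta([X,Y])$.

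Endomorphisms of $H$ are extended by zero on $\xi$, and a scalar $s$ also stands for $s\,\mathrm{Id}_H$. A prime denotes $\mathcal L_\xi$. Since the Reeb flow preserves $\eta$, the prime is a derivation of $\operatorname{End}H$, and $\omega'=0$.

A *structure of sign* $\varepsilon=\pm1$ is an endomorphism $A$ of $H$ such that $A^2=\varepsilon$ and $\omega(\cdot,A\,\cdot)$ is symmetric. Put
$$g_A=\varepsilon\,\omega(\cdot,A\,\cdot)+\eta\otimes\eta,\qquad h_A=\tfrac12A'.$$
Then $g_A$ is nondegenerate, $g_A(X,AY)=\omega(X,Y)$ and $g_A(AX,AY)=-\varepsilon g_A(X,Y)$.

The *contact metric* structures on $(M,\eta)$ are those with $\varepsilon=-1$ and $g_A$ positive definite. The *paracontact metric* structures are those with $\varepsilon=1$. In the latter case the two eigenbundles of $A$ in $H$ are complementary and $\omega$-isotropic, so each has rank $m$. A structure is *normal* if $N_A-2\varepsilon\,\omega\otimes\xi=0$, where $N_A$ is the Nijenhuis tensor. A normal contact metric structure is *Sasakian*.

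We call $A$ a *$(\kappa,\mu)$-structure* if the curvature of $g_A$ satisfies
$$R(u,v)\xi=\kappa\big(\eta(v)u-\eta(u)v\big)+\mu\big(\eta(v)h_Au-\eta(u)h_Av\big)$$
for constants $\kappa,\mu$. Equivalently,
$$R(X,Y)\xi=0,\qquad R(X,\xi)\xi=(\kappa+\mu h_A)X. \tag{1}$$
A contact metric structure is *Tanaka–Webster parallel* if its generalized Tanaka–Webster connection, recalled in §4, has parallel torsion and curvature.

Throughout, $\varphi$ is a contact metric $(\kappa,\mu)$-structure that is non-Sasakian, that is, $\kappa<1$. We write $g=g_\varphi$, $h=h_\varphi$ and
$$\lambda=\sqrt{1-\kappa},\qquad c=1-\frac\mu2,\qquad \Delta=c^2-\lambda^2,\qquad \rho=\sqrt{|\Delta|},\qquad K=c\varphi+\varphi h .$$
The Boeckx invariant is $I=c/\lambda$, so $\Delta$ has the sign of $|I|-1$. The tensor $h/\lambda$ is called the *canonical paracontact structure* of $\varphi$.

### The theorem

The following statement collects the main results of [CD]: Theorems 4.3, 4.7, 5.1, 5.4, 5.6 and 6.1, in the numbering of the arXiv version.

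**Theorem 1** (Cappelletti Montano–Di Terlizzi). *Put $\varphi_1=h/\lambda$. If $|I|\ne1$, put $\varphi_{n+1}=\varphi_n'/(2\rho)$ for $n\ge1$.*

**(a)** *$\varphi_1$ is a paracontact metric $(\kappa-2+c^2,\,2)$-structure.*

**(b)** *Let $|I|<1$. For odd $n$, $\varphi_n$ is a paracontact metric $(\kappa-2+c^2,\,2)$-structure. For even $n\geq 2$, it is a Tanaka–Webster parallel contact metric $(\kappa+c^2,\,2)$-structure whose canonical paracontact structure is $\varphi_{n+1}$.*

**(c)** *Let $|I|>1$. Every $\varphi_n$ is a paracontact metric $(\kappa-2+c^2,\,2)$-structure. Let $a\ne b$ be real numbers with the sign of $I$ and with $ab=4\Delta$. Then $\varphi_n$ is the canonical paracontact structure of a contact metric structure on $(M,\eta)$ with nullity constants*
$$\Big(1-\frac{(a-b)^2}{16},\ \ 2-\frac{a+b}2\Big). \tag{2}$$
*The Boeckx invariant of this structure is $>1$ if $I>1$, and $<-1$ if $I<-1$.*

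**(d)** *Let $|I|>1$. Then $\bar\varphi=\operatorname{sgn}(I)K/\rho$ is Sasakian. The structures $\varphi_1,\varphi_2$ anticommute and $\bar\varphi=\operatorname{sgn}(I)\,\varphi_2\varphi_1$, so the three form an almost anti-hypercomplex structure on $H$. The four eigenbundles of $\varphi_1,\varphi_2$ in $H$ are pairwise transverse Legendre foliations.*

This statement corrects three slips in the arXiv text of [CD]:

- The relation $ab=4\Delta$ is printed there as $ab=\Delta/4$, although the proofs use $4\Delta$.
- Theorem 5.4 there takes $a,b>0$ even when $I<-1$.
- In Theorem 5.6(i), the claims $\mu_{2n}=2$ and Tanaka–Webster parallelism must exclude the initial term $\varphi$, whose $\mu$ is arbitrary.

We show in §5 that the first two corrections are forced.

### Previous proofs and related results

The proof in [CD] treats each kind of structure separately. It uses:

- the formulas of Blair, Koufogiorgos and Papantoniou [BKP] for $\nabla\varphi$ and $\nabla h$;
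- the bi-Legendrian and canonical paracontact connections, with a theorem identifying them;
- a bi-Legendrian characterization of $(\kappa,\mu)$-spaces;
- an existence theorem from [C1], stated through Pang invariants and Libermann operators;
- a theorem of Boeckx and Cho [BC] on Tanaka–Webster parallel spaces;
- explicit comparisons of Levi-Civita connections and two separate curvature computations.

Families of contact metric structures with constants (2) appear in [C1]. Cappelletti Montano [C2] studied the anticommuting triple $\varphi,\ h/\lambda,\ \varphi h/\lambda$ and proved a nullity condition for $\varphi h/\lambda$. The passage from paracontact back to contact nullity conditions is studied in [CKM].

Cappelletti-Montano, Carriazo and Martín-Molina [CCM, Theorem 3.1] reproved the Sasakian assertion by a long direct computation of the Nijenhuis tensor from the formulas of [BKP]. They also found a para-Sasakian counterpart for $|I|<1$. For complete simply connected $M$, Loiudice and Lotta [LL] obtained the corresponding complex and paracomplex structures on the space of Reeb orbits, using homogeneity and the full curvature tensor.

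### What is new

Let $\mathcal V$ be the real span of $\varphi,h,\varphi h$. We shall see that these tensors anticommute and have squares $-1,\lambda^2,\lambda^2$. Hence
$$\langle A_1,A_2\rangle=\tfrac12(A_1A_2+A_2A_1)$$
is a Lorentzian inner product on $\mathcal V$, and $K^2=-\Delta$. Call a timelike vector *future* if its $\varphi$-coefficient is positive.

**Theorem 2.** *Every $A\in\mathcal V$ satisfies $A'=[K,A]$. Suppose $A^2=\varepsilon=\pm1$, and put $t=\varepsilon\langle K,A\rangle$. Then $A$ is a $(\kappa_A,\mu_A)$-structure of sign $\varepsilon$, where*
$$\kappa_A=\Delta+\varepsilon(t^2-1),\qquad \mu_A=2-2t. \tag{3}$$
*If $\varepsilon=-1$, then $g_A$ is positive definite exactly when $A$ is future. If $\varepsilon=1$, the eigenbundles of $A$ in $H$ are Legendre foliations. If $A'=0$, then $A$ is normal.*

Special cases of (3) occur in the papers above. To my knowledge, the identity $\mathcal L_\xi=[K,\cdot\,]$ on $\mathcal V$, the formula for all unit vectors, and the resulting proof of Theorem 1 are new.

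The simplification is that the horizontal connection is the same for all the metrics $g_A$. All the nullity conditions therefore follow from one calculation with two anticommuting operators, and the sequence $(\varphi_n)$ is a geometric progression. None of the tools listed above is assumed. The facts we need from [BKP] and [BC] are proved in Lemmas 4 and 5.

## 2. Two lemmas

We twice use the following elementary fact.

$(*)$ *A trilinear form that is symmetric in its first two arguments and skew in its last two is zero.*

The first lemma records standard identities for both signs at once.

**Lemma 3.** *Let $A$ be a structure of sign $\varepsilon$ and $\nabla$ the Levi-Civita connection of $g_A$. Let $D_XY=(\nabla_XY)_H$, the projection to $H$ being along $\xi$.*

1. *$D$ is the only partial connection on $H$, differentiating in directions of $H$, such that $Dg_A=0$ and $D_XY-D_YX=[X,Y]_H$.*
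2. *$h_A$ anticommutes with $A$, both $h_A$ and $Ah_A$ are $g_A$-symmetric, and $\nabla\xi=B$, where $B=-A+\varepsilon Ah_A$.*
3. *The curvature satisfies*
$$R(X,Y)\xi=(D_XB)Y-(D_YB)X,\qquad R(X,\xi)\xi=-(B'+B^2)X. \tag{4}$$

*Proof.* $D$ inherits the two properties from $\nabla$. Uniqueness follows by applying $(*)$ to the difference of two such partial connections.

Differentiating $A^2=\varepsilon$ gives $Ah_A=-h_AA$. The tensor $\frac12g_A'=\varepsilon\omega(\cdot,h_A\cdot)=g_A(\cdot,\varepsilon Ah_A\cdot)$ is symmetric. So $Ah_A$ is symmetric, and since $A$ is skew, $h_A$ is symmetric too. As $\eta=g_A(\xi,\cdot)$, the splitting of $\nabla\eta$ into symmetric and skew parts reads
$$g_A(\nabla_u\xi,v)=\tfrac12g_A'(u,v)+\omega(u,v)=g_A(Bu,v).$$

Finally, $R(u,v)\xi=\nabla_u(Bv)-\nabla_v(Bu)-B[u,v]$ is orthogonal to $\xi$. Taking its $H$-component gives the first formula in (4). The second follows from $B\xi=0$ and $\nabla_\xi(BX)=[\xi,BX]+B^2X$. ∎

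From now on $D$ is the partial connection of $\varphi$. Apart from the commutator formulation, the identities in the next lemma are due to [BKP]; the formula for $h'$ is also in [CD, Lemma 4.5].

**Lemma 4.** *We have*
$$h^2=\lambda^2,\qquad \varphi'=[K,\varphi],\qquad h'=[K,h],\qquad D\varphi=Dh=0.$$

*Proof.* Here $B=-\varphi-\varphi h$, so $B^2=h^2-1$ and $B'=-2h-2h^2-\varphi h'$. Comparing the second equations of (1) and (4), and then conjugating by $\varphi$, we get
$$\varphi h'=-\lambda^2-h^2-2ch,\qquad h'\varphi=-\lambda^2-h^2+2ch.$$
Differentiating $\varphi h+h\varphi=0$ shows that the sum of these is $-4h^2$. Hence $h^2=\lambda^2$, and
$$h'=2\lambda^2\varphi+2c\varphi h=[K,h],\qquad \varphi'=2h=[K,\varphi].$$

For the last assertion put $S=\varphi h$. It is symmetric, anticommutes with $\varphi$, and satisfies $S^2=\lambda^2$. So $H$ is the orthogonal sum of its $\pm\lambda$-eigenbundles $E_\pm$, and $\varphi$ interchanges them. Define
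$$\alpha(X,Y,Z)=g((D_X\varphi)Y,Z),\qquad \beta(X,Y,Z)=g((D_XS)Y,Z).$$
In the last two arguments, $\alpha$ is skew and $\beta$ is symmetric. By the first equations of (1) and (4), $\alpha+\beta$ is symmetric in the first two. If $Y,Z$ lie in the same bundle $E_\pm$, then
$$\beta(X,Y,Z)=g\big((\pm\lambda-S)D_XY,Z\big)=0. \tag{5}$$
Thus, by $(*)$, $\alpha$ vanishes when all three arguments lie in the same $E_\pm$.

Next, $\varphi$ can be moved freely between the three arguments of $\alpha$, by the usual argument of almost Kähler geometry. Differentiating $\varphi^2=-1$ gives $\alpha(X,\varphi Y,Z)=\alpha(X,Y,\varphi Z)$. Since $\alpha=-D\omega$, $d\omega=0$ and $\omega(\xi,\cdot)=0$, the cyclic sum of $\alpha$ is zero. Complexify, and take eigenvectors $X,Y,Z$ of $\varphi$ with $\alpha(X,Y,Z)\ne0$. The first identity forces $Y$ and $Z$ to have the same eigenvalue. Then $X$ has that eigenvalue too, since otherwise the other two terms of the cyclic sum would vanish. This proves the claim.

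Now take three vectors, each in $E_+$ or $E_-$. If they are not all in the same bundle, apply $\varphi$ to the two that are. This changes only the sign of $\alpha$ and puts all three in one bundle. Therefore $\alpha=0$.

It follows that $\beta$ is totally symmetric. Two of any three such vectors lie in the same bundle, so (5) gives $\beta=0$. Thus $\varphi$, $S$ and $h=-\varphi S$ are $D$-parallel. ∎

## 3. Proof of Theorem 2

By Lemma 4, the derivations $\mathcal L_\xi$ and $[K,\cdot\,]$ agree on $\varphi$ and $h$, hence on $\mathcal V$. In particular $K'=0$. Also, every element of $\mathcal V$ is $D$-parallel.

Let $A\in\mathcal V$ with $A^2=\varepsilon$. The form $\omega(\cdot,A\,\cdot)=g(\cdot,\varphi A\,\cdot)$ is symmetric and $D$-parallel, because $\varphi A$ is a constant combination of $1,h,\varphi h$. So $A$ is a structure of sign $\varepsilon$. By the uniqueness in Lemma 3, its partial connection is again $D$.

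**Nullity condition.** Write $K=tA+W$. By the choice of $t$, the element $W\in\mathcal V$ anticommutes with $A$. Hence $W^2=-\Delta-\varepsilon t^2$ and $h_A=\frac12[K,A]=WA$. The tensor $B$ of $A$ is therefore
$$B=-A+\varepsilon AWA=-A-W=(t-1)A-K.$$
It follows that
$$DB=0,\qquad B^2=\varepsilon-\Delta-\varepsilon t^2,\qquad B'=2(t-1)h_A .$$
Substituting in (4) gives (1) with the constants (3).

**Positivity.** The future sheet of the hyperboloid $A^2=-1$ is connected and contains $\varphi$. Along it $g_A$ is nondegenerate and varies continuously, so it stays positive definite. On the other sheet $g_A$ is negative definite on $H$, because $g_{-A}=-g_A$ on $H$.

**Integrability.** If $\varepsilon=1$, the eigenbundles of $A$ are $\omega$-isotropic and preserved by $D$. They are involutive because $[X,Y]=D_XY-D_YX-2\omega(X,Y)\xi$.

**Normality.** The same bracket formula and $DA=0$ show that
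$$N_A(X,Y)=A^2[X,Y]+[AX,AY]-A[AX,Y]-A[X,AY]$$
equals $-2\omega(AX,AY)\xi=2\varepsilon\omega(X,Y)\xi$. Also $N_A(\xi,X)=-AA'X$. So $A$ is normal if $A'=0$. ∎

## 4. Proof of Theorem 1

If a unit vector $A\in\mathcal V$ anticommutes with $K$, then $t=0$, and (3) becomes
$$(\kappa_A,\mu_A)=(\Delta-\varepsilon,\,2)=(\kappa-1-\varepsilon+c^2,\,2). \tag{6}$$

**(a)** The tensor $\varphi_1=h/\lambda$ has square $1$ and anticommutes with $K$, so (6) applies.

For the other parts, let $\Delta\neq0$ and put $J=K/\rho$, so that $J^2=-\operatorname{sgn}\Delta$. The space $\mathcal V$ is closed under commutators. If $A\in\mathcal V$ anticommutes with $K$, then $A'/(2\rho)=JA$ lies in $\mathcal V$ and anticommutes with both $K$ and $A$. Consequently
$$\varphi_n=J^{\,n-1}\varphi_1,\qquad \varphi_{n+1}^2=(\operatorname{sgn}\Delta)\,\varphi_n^2,$$
and (6) applies to every $\varphi_n$.

**(b)** Here $J^2=1$, so the sequence alternates between $\varphi_1$ and
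$$\varphi_2=\frac{\lambda^2\varphi+c\,\varphi h}{\lambda\rho}.$$
This vector has square $-1$ and is future. So it is a contact metric $(\Delta+1,2)$-structure. Since $1-(\Delta+1)=\rho^2>0$, it is non-Sasakian, and its canonical paracontact structure is $\varphi_2'/(2\rho)=\varphi_3$. It is Tanaka–Webster parallel by Lemma 5 below, applied to $\varphi_2$.

**(c)** Here $J^2=-1$, so $\varphi_n^2=1$ and $\varphi_{n+2}=-\varphi_n$ for all $n$. Formula (6) gives the first assertion.

Given $a,b$, put $t=(a+b)/4$ and $s=|a-b|/4$, so that $t^2-s^2=\rho^2$. Set
$$A=\frac{tJ-s\,\varphi_{n+1}}{\rho}.$$
Then
$$A^2=-1,\qquad -\langle K,A\rangle=t,\qquad h_A=-s\,\varphi_{n+2}=s\,\varphi_n .$$
The vector $cK$ is future timelike and $\langle cK,A\rangle=-ct<0$, so $A$ is future. By Theorem 2, $A$ is a contact metric $(1-s^2,\,2-2t)$-structure, and these are the constants (2). Its canonical paracontact structure is $h_A/s=\varphi_n$. Its Boeckx invariant $t/s$ has the sign of $I$ and absolute value greater than $1$.

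**(d)** The vector $\bar\varphi=\operatorname{sgn}(I)J$ is future, has square $-1$ and satisfies $\bar\varphi'=0$. By Theorem 2 it is Sasakian.

We have seen that $\varphi_1$ and $\varphi_2=J\varphi_1$ anticommute, and $\varphi_2\varphi_1=J$. Their eigenbundles are Legendre foliations by Theorem 2. These are pairwise transverse in $H$ because anticommuting involutions have no common eigenvector.

It remains to prove the lemma used in (b). The statement is due to Boeckx and Cho [BC, Theorem 12], and [CD] quotes it. We prove it directly by a standard holonomy argument.

**Lemma 5.** *If $\mu=2$, then $\varphi$ is Tanaka–Webster parallel.*

*Proof.* The generalized Tanaka–Webster connection [T] is the metric connection
$$\hat\nabla_uv=\nabla_uv+\eta(u)\varphi v+(\nabla_u\eta)(v)\,\xi-\eta(v)\nabla_u\xi .$$
With $S=\varphi h$ and $E_\pm$ as in Lemma 4, Lemma 3 gives
$$\hat\nabla\xi=0,\qquad \hat\nabla_XY=D_XY,\qquad \hat\nabla_\xi Y=[\xi,Y]-SY .$$
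Since $\mu=2$, we have $S=K$. So $\hat\nabla_\xi A=A'-[K,A]=0$ for all $A\in\mathcal V$. Hence $\varphi$, $S$ and $\omega$ are $\hat\nabla$-parallel. So is the torsion, which is given by $\hat T(X,Y)=2\omega(X,Y)\xi$ and $\hat T(\xi,Y)=-SY$.

The first Bianchi identity now says that the cyclic sum of $\hat R(u,v)w$ equals that of $\hat T(\hat T(u,v),w)$, which is a parallel tensor. Let $Q$ be the covariant derivative of $\hat R$ in any fixed direction. Then the cyclic sum of $Q(u,v)w$ is zero. Each $Q(u,v)$ is skew, so $Q$ has the pair symmetry of a Riemannian curvature tensor.

Each $Q(u,v)$ also kills $\xi$ and commutes with $S$ and $\varphi$. In particular it preserves $E_+$ and $E_-$. By pair symmetry, $Q(\xi,\cdot)=0$ and $Q(E_+,E_-)=0$. For $X,Y\in E_\pm$ and $Z\in E_\mp$ we then get
$$Q(X,Y)Z=-Q(Y,Z)X-Q(Z,X)Y=0 .$$
Since $Q(X,Y)$ commutes with $\varphi$, it also vanishes on $\varphi E_\mp=E_\pm$. Thus $Q=0$. ∎

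This completes the proof of Theorem 1.

## 5. Remarks

**The conditions on $a,b$ are necessary.** Let $|I|>1$. Suppose that $\pm\varphi_n$ is the canonical paracontact structure of a non-Sasakian contact metric structure $A$ on $(M,\eta)$ with constants (2).

The span of $A,h_A,Ah_A$ is closed under commutators and under $\mathcal L_\xi$, by Lemma 4 applied to $A$. It therefore contains $\varphi_n$, $\varphi_{n+1}$ and $[\varphi_{n+1},\varphi_n]=2J$, so it equals $\mathcal V$. Thus $A$ is a future unit vector of $\mathcal V$.

The nullity constants of $A$ are unique, because $h_A$ is nonzero and anticommutes with $A$, and so is not a scalar. Comparing (2) with (3) gives $t=(a+b)/4$ and $ab=4\Delta$. Finally $ct=-\langle cK,A\rangle>0$, so $a$ and $b$ have the sign of $I$.

**Two later results are also instances of Theorem 2.** For $A=\varphi h/\lambda$ we have $t=\lambda$, which gives the paracontact $(c^2-1,\,2-2\lambda)$-structure of [C2]. For $|I|<1$, the vector $K/\rho$ has square $1$ and zero Lie derivative, which gives the para-Sasakian structure of [CCM, Theorem 3.1(ii)].
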